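# The size of the *k*-connected part of 2D percolation clusters, for every *k*

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors and for every $k$, the size of the largest $k$-connected set of occupied sites in a box of side $n$ of the triangular lattice, at and above the percolation threshold. For $k\le4$, its critical size is comparable to $n^2$ times the probability of $k$ disjoint arms, and so is that of the largest $k$-block. This proves that the monochromatic path crossing exponents $\tilde x_k$ give the fractal dimensions $d_k=2-\tilde x_k$ of these objects. For $k\ge5$ the critical size is of order $(\log n)/k$, until $k$ reaches the order $\sqrt{\log n}$, beyond which no $k$-connected set exists. It follows that the treewidth of the occupied graph is of order $\sqrt{\log n}+n/L(p)$, where $L(p)$ is the correlation length, and that the density exponent of the $k$-connected part saturates at $8/3$.

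---

Large clusters of critical planar percolation are fragile: removing one well-chosen site can split them into two large pieces. Their more robust parts govern transport. These parts are described by exponents that resisted computation long after conformal invariance was proved [1].

This Letter determines how large the robust parts are. Jacobsen and Zinn-Justin [2] argued that the $k$-connected part has dimension $d_k=2-\tilde x_k$, where $\tilde x_k$ is the exponent for $k$ disjoint occupied paths across an annulus. They estimated it numerically for $k\le6$, finding negative values from $k=5$ on. We prove the relation for $k\le4$ and find the law that replaces it for all larger $k$.

We use two notions of connectivity. A *$k$-block* [3] is a maximal set of at least $k$ vertices, no two of which can be disconnected by deleting fewer than $k$ other vertices. The 1-blocks are the clusters and the 2-blocks are the blobs. The 3-blocks with more than three vertices are the vertex sets of Tutte's triconnected components. Blocks disappear once $k$ exceeds the coordination number of the lattice.

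The second notion has no such limitation. A set $X$ of at least $k$ vertices is *$k$-connected* [4] if any two subsets of $X$ of equal size $j\le k$ are joined by $j$ vertex-disjoint paths. The paths may leave $X$, and may consist of one vertex. A $k$-connected set is $k'$-connected for $k'<k$. By Menger's theorem, every $k$-block is $k$-connected.

Our model is site percolation on the triangular lattice, drawn as $\mathbb Z^2$ with the diagonals $(1,1)$ added. Sites are black (occupied) with probability $p\in[1/2,3/4]$. Distances are in the sup norm, $B(x,r)$ is the closed ball, and $\Lambda_n=B(0,n)$. Let $G_n$ be the graph of black sites in $\Lambda_n$. We write $M_k$ for the size of its largest $k$-connected set and $M_k^{\rm bl}$ for that of its largest $k$-block, with value $0$ if there is none.

Much is now known about the exponents. Beffara and Nolin [5] proved that they exist and that $(k^2-1)/12<\tilde x_k<((k+1)^2-1)/12$. Besides $\tilde x_1=5/48$ [6], one has the exact backbone exponent $\tilde x_2=0.35666\ldots$ [7]. Cai [8] recently characterized $\tilde x_3=0.76928\ldots$ as a spectral threshold, and gave a characterization for $k\ge4$ with a sketched proof.

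Less is known about the graphs. The case $k=1$ is due to Borgs, Chayes, Kesten and Spencer [9]. For 3-blocks the evidence is numerical [10,11]: Wang, Deng and Li [11] find dimension $1.2308(3)$, and propose the study of higher connectivities. We know of no earlier proof for $k\ge3$. Our argument does not refine the values of the exponents, and does not depend on [7,8].

The link between the two subjects is the annulus $A(x;r,R)=\{y:r\le|y-x|<R\}$. Let $\pi_k(r,R)$ be the probability that $k$ disjoint black paths in it join its innermost and outermost layers. Put $\pi_k(R)=\pi_k(k,R)$, with value $1$ for $R\le k$. At $p=1/2$ we have $\pi_k(R)=R^{-\tilde x_k+o(1)}$.

Let $L(p)$ be the usual integer-valued correlation length. It satisfies $L(1/2)=\infty$ and $L(p)=(p-1/2)^{-4/3+o(1)}$ [12]. Besides the FKG and BK inequalities, we use the following standard facts [13].

- The Russo–Seymour–Welsh (RSW) bounds hold for both colors up to any fixed multiple of $L(p)$.
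- For $r\ge L(p)$, a rectangle of width $r$ and fixed shape has a long black crossing with probability at least $1-Ce^{-cr/L(p)}$.
- For fixed $k$, and for $k\le r\le R$ up to any fixed multiple of $L(p)$, $\pi_k(r,R)$ is comparable to its critical value, and

$$\pi_k(r,R)\asymp \pi_k(R)/\pi_k(r),\qquad \pi_k(2R)\asymp\pi_k(R).\tag{1}$$

Here $c,C$ denote positive constants, independent of $p$ and $n$, which may change from line to line.

Two inequalities single out $k=5$. At criticality, four black crossings and one white crossing occur with probability $\hat\pi\asymp(r/R)^2$ [13]. Sections 2.3 and 3.1 of [5] show that $\hat\pi\le C(r/R)^\varepsilon\pi_4(r,R)$ and $\pi_5(r,R)\le C(r/R)^\varepsilon\hat\pi$ for some $\varepsilon\in(0,1)$. In the range of (1), therefore,

$$\frac{\pi_k(R)}{\pi_k(r)}\ge c\Big(\frac rR\Big)^{2-\varepsilon}\ \ (k\le4),\qquad \frac{\pi_5(R)}{\pi_5(r)}\le C\Big(\frac rR\Big)^{2+\varepsilon}.\tag{2}$$

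**Theorem.** *Put $L=\min\{n,L(p)\}$ and $g=\sqrt{\log n}+n/L$.*

*(a) Let $k\le4$. For each $\eta>0$ there is $\lambda$ such that, for all large $n$ and all $p$, with probability at least $1-\eta$,*

$$\lambda^{-1}n^2\pi_k(L)\le M_k^{\rm bl}\le M_k\le\lambda n^2\pi_k(L).\tag{3}$$

*Moreover, for all $\lambda>0$,*

$$\mathbb P\big(M_k\ge\lambda n^2\pi_k(L)\big)\le Ce^{-c\lambda}.\tag{4}$$

*(b) With constants independent of $k$, for all $m\ge k\ge5$,*

$$\mathbb P(M_k\ge m)\le n^2\exp\big[C(n/L)^2-ckm\big].\tag{5}$$

*With probability tending to one as $n\to\infty$, uniformly in $p$,*

$$cg^2/k\le M_k\le Cg^2/k\ \text{ for all }5\le k\le cg,\qquad M_k=0\ \text{ for all }k\ge Cg.\tag{6}$$

*(c) Let $p=1/2$ and fix $k\ge5$. Let $D_k$ be the largest distance $|x-y|$, for sites $x,y\in\Lambda_n$, such that $B(x,k)$ and $B(y,k)$ are joined by $k$ disjoint paths of $G_n$. Then, in probability,*

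$$D_k=n^{1/(1-d_k)+o(1)}.\tag{7}$$

The main work lies in (4) and (5). A single point of a $k$-connected set need carry only one arm, so counting $k$-arm points does not suffice. We shall instead extract many annuli from the set, each crossed $k$ times, and show that their cost controls the entropy of their positions. Both bounds will be proved for all subsets of $\Lambda_n$ that are $k$-connected in the black graph of the whole lattice.

**The first step** is a crossing bound that is uniform in $k$. There is $\delta>0$ such that

$$\pi_k(r,2r)\le q_k:=\min\{1,Ce^{-ck^2}\}\qquad\text{for } r\le\max\{1,\delta k\}L(p).\tag{8}$$

We adapt the slicing argument that Aizenman used for spanning clusters [14]. We may assume that $k$ is large. We may also assume $8r\ge k$, since otherwise the probability vanishes. By RSW there is $q<1$ with $\pi_1(w,2w)\le q$ for all $1\le w\le L(p)$.

Cut the annulus into $\lfloor r/5w\rfloor$ concentric bands of width $5w$. In each band, cover the layer at depth $2w$ by $J\le17r/w$ balls $B(x_j,w)$ centered on that layer. Every crossing of the band crosses one of the annuli $A(x_j;w,2w)$. By BK, the band has $k$ disjoint crossings with probability at most

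$$\binom{k+J-1}{k}q^k\le q^{k/2}(1-\sqrt q)^{-J}.$$

This is at most $q^{k/4}$ if $J\le\gamma k$, for a small constant $\gamma$. Take $w=\lceil17r/(\gamma k)\rceil$ and $\delta=\gamma/17$. Then $w\le L(p)$ and $w\le Cr/k$, so there are at least $ck$ bands. They are independent, and (8) follows.

**The second step** is deterministic. A *cell* is a pair $u=(x_u,b_u)$ with an integer level $b_u\ge3$ and a center $x_u\in2^{b_u}\mathbb Z^2$. Its *collar* is $A(x_u;2^{b_u},2^{b_u+1})$. We say that $u$ *cuts* $X$ if at least $k$ points of $X$ lie in $B(x_u,2^{b_u})$ and at least $k$ lie outside $B(x_u,2^{b_u+1})$. If $X$ is $k$-connected, the collar is then crossed $k$ times. We claim that

$$\text{every finite }X\subset\mathbb Z^2\text{ is cut by at least }c|X|/k-2\text{ cells with disjoint collars.}\tag{9}$$

We use a theorem of Grigor'yan, Netrusov and Yau [15], which builds on work of Korevaar. Consider a metric space whose balls are precompact and can each be covered by a bounded number of balls of half the radius. Let $\nu$ be a finite non-atomic measure on it. Then, for every $N$, there are $N$ annuli $\{r_i\le d(a_i,\cdot)<R_i\}$, each with at least a fraction $c_0/N$ of the mass, whose doubles $\{r_i/2\le d(a_i,\cdot)<2R_i\}$ are disjoint. The constant $c_0$ depends only on the covering number.

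Apply this to $\mathbb R^2$ with the metric $|x-y|^{1/5}$. Let $\nu$ be area measure on the unit squares centered at the points of $X$, and take $N=\lfloor c_0|X|/(16k)\rfloor$. In sup-norm radii we obtain annuli $A_i=A(a_i;r_i,R_i)$ of mass at least $16k$, whose enlargements $A_i^*=A(a_i;r_i/32,32R_i)$ are disjoint. In particular $R_i\ge2$, and $A_i$ meets at least $k$ of the squares.

Choose $b$ with $4R_i\le2^b<8R_i$, and let $x$ be a point of $2^b\mathbb Z^2$ nearest to $a_i$. Then

$$B(a_i,2R_i)\subset B(x,2^b),\qquad B(x,2^{b+1})\subset B(a_i,20R_i),$$

and the collar of $(x,b)$ lies in $A_i^*$. The ball $B(x,2^b)$ contains $k$ points of $X$.

Each $A_j^*$ with $j\ne i$ is connected, so it lies either in the hole of $A_i^*$ or outside $A_i^*$. At most one index $i$ has all the other annuli in its hole. For every other $i$, some $A_j$ supplies $k$ points of $X$ outside $B(a_i,20R_i)$. This proves (9).

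**The third step** fixes a scale and a location. Let $X\subset\Lambda_n$ be $k$-connected with $|X|\ge m\ge10k$. Let $\rho$ be the least power of two such that some ball of radius $\rho$, centered at a site, contains all but fewer than $k$ points of $X$. Then $2\le\rho<2n$. This ball lies in $B(z,2\rho)$ for some $z\in\rho\mathbb Z^2$, and there are at most $C(n/\rho)^2$ possible values of $z$.

Fix $\rho$ and $z$. Let $\ell=2^H$ be the largest power of two not exceeding $\min\{\rho/2,L(p)\}$, and put $K=(\rho/\ell)^2$. Note that $4\le K\le C(n/L)^2$.

Any cell that cuts $X\cap B(z,2\rho)$ belongs to

$$\mathcal U=\{u:\ 2^{b_u}<4\rho,\ |x_u-z|<6\rho\}.$$

For $S\subset\mathcal U$, let $E_k(S)$ be the event that some $k$-connected black set is cut by every cell of $S$ and has at least $k$ points outside every ball of radius $\ell$ centered at a site. By (9) and the minimality of $\rho$, our set $X$ makes $E_k(S)$ occur for some $S$ with disjoint collars and

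$$|S|\ge c(m-k)/k-2.\tag{10}$$

**The fourth step** bounds $\mathbb P(E_k(S))$ for $k\le5$ and arbitrary $S\subset\mathcal U$. Related multiscale bounds for one-arm points appear in [9,16]. Call a cell *low* if $b_u<H$, and let $S_0$ be the set of low cells in $S$.

Start from $\mathcal N_2=\emptyset$. For $3\le i<H$, choose by a fixed rule a maximal subset

$$\mathcal N_i\subset\mathcal N_{i-1}\cup\{u\in S_0:b_u=i\}$$

whose centers are pairwise at distance at least $2^{i+3}$. Put $\mathcal N_H=\emptyset$. Let $h_u$ be the first level $i\ge b_u$ with $u\notin\mathcal N_i$. Thus $u\in\mathcal N_i$ exactly when $b_u\le i<h_u$.

If $h_u<H$, maximality provides a *parent* $v\in\mathcal N_{h_u}$ with $|x_u-x_v|<2^{h_u+3}$. Cells with $h_u=H$ are *roots*. This makes $S_0$ a forest. Writing $f_i=\pi_k(2^i)$, we claim that

$$\mathbb P(E_k(S))\le W(S):=\prod_{u\in S_0}C_1\frac{f_{h_u}}{f_{b_u}}.\tag{11}$$

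To each $u\in\mathcal N_i$ attach the ring $A(x_u;2^i,2^{i+1})$. Two rings of the same level, or of the same cell, are disjoint. Call $(u,i)$ *spoiled* if its ring meets the ring of some $(v,i')$ with $v\ne u$ and $i'<i$. The unspoiled rings are pairwise disjoint.

There are at most $7|S_0|$ spoiled pairs. To see this, we find for each of them a cell $w\ne u$ with

$$w\in\mathcal N_j\ \text{ for some }i-7\le j<i,\qquad |x_w-x_u|<3\cdot2^i.$$

If $i'\ge i-7$, take $w=v$. Otherwise, following parents from $v$ gives $w\in\mathcal N_{i-7}$ with $|x_w-x_v|<2^{i-3}$. In this case

$$2^i-2^{i-7}<|x_v-x_u|<2^{i+1}+2^{i-7},$$

so $w$ has the required properties.

Since $u\in\mathcal N_i$, separation forces $w\notin\mathcal N_i$. Hence $h_w\le i\le h_w+6$. Separation also shows that $w$ and $i$ determine $u$. So each $w$ accounts for at most seven spoiled pairs.

Now group the unspoiled levels of each cell into maximal runs $[i,j)$. There are at most $8|S_0|$ runs, and the corresponding annuli $A(x_u;2^i,2^j)$ are disjoint. On $E_k(S)$, the $k$-connected set has $k$ points in $B(x_u,2^i)$ and $k$ points outside $B(x_u,\ell)\supset B(x_u,2^j)$. So each of these annuli is crossed $k$ times.

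By independence and (1), the probability is at most the product of $Cf_j/f_i$ over the runs. Restoring the factor $f_{i+1}/f_i\ge c$ of each spoiled level costs a constant. This gives (11).

**The fifth step** sums over $S$. Put $s(r)=r^2\pi_k(r)$ and $\theta=(2+\varepsilon/2)/(2+\varepsilon)<1$. We show that

$$\sum_{S\subset\mathcal U}t^{|S|}W(S)\le e^{CK}\qquad\text{for }k\le4,\ t=c/s(\ell),\tag{12}$$

$$\sum_{S\subset\mathcal U}t_0^{|S|}W(S)^\theta\le e^{CK}\qquad\text{for }k=5\text{ and a small constant }t_0.\tag{13}$$

We treat both together, with $(t,\sigma)$ equal to $(c/s(\ell),1)$ or $(t_0,\theta)$, and $t\le1$. There are at most $CK$ cells in $\mathcal U$ that are not low, and they contribute a factor at most $2^{CK}$. Give each low cell the weight $t(C_1f_{h_u}/f_{b_u})^\sigma$, and define recursively, for $3\le h\le H$,

$$F_h=289\,t\sum_{b=3}^{h}4^{h-b}\Big(C_1\frac{f_h}{f_b}\Big)^{\sigma}\exp\Big(\sum_{i=b}^{h-1}F_i\Big).\tag{14}$$

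By induction, $F_h$ bounds the total weight of the trees whose top cell $u$ has $h_u=h$ and lies within $2^{h+3}$ of a prescribed point. Indeed, if $b_u=b$, there are at most $289\cdot4^{h-b}$ possible centers. The children of $u$ head distinct trees, and their values of $h$ lie in $[b,h)$. The sum over sets of such trees is at most the exponential in (14).

The centers of the roots lie in a union of at most $CK$ balls of radius $2^{H+3}$. So the sum over forests is at most $\exp(CKF_H)$, and it remains to prove that $F_H\le1$.

For $k\le4$, write $s_i=s(2^i)$. By (2), $s_j\ge c2^{\varepsilon(j-i)}s_i$ for $j\ge i$. Hence $\sum_b1/s_b\le C$ and $\sum_{i\le H}s_i\le Cs_H$. As long as $\sum_{i<h}F_i\le1$, Eq. (14) gives $F_h\le Cts_h$. With $t=c/s_H$ and $c$ small, induction yields $\sum_{i\le H}F_i\le1$.

For $k=5$, Eq. (2) gives $4^{h-b}(f_h/f_b)^\theta\le C2^{-\varepsilon(h-b)/2}$. If $F_i\le\varepsilon/8$ for all $i<h$, then

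$$F_h\le Ct_0\sum_{j\ge0}2^{-\varepsilon j/4}\le\varepsilon/8$$

for $t_0$ small. This completes the proof of (12) and (13).

**The upper bounds now follow.** If $E_k(S)$ occurs, so does $E_k(S')$ for every $S'\subset S$. Hence, for any family $\mathcal F$ of subsets of $\mathcal U$ that is closed under taking subsets, and any $t>0$,

$$\mathbb P\big(E_k(S)\text{ occurs for some }S\in\mathcal F,\ |S|\ge N\big)\le(1+t)^{-N}\sum_{S\in\mathcal F}t^{|S|}\,\mathbb P(E_k(S)).\tag{15}$$

For $k\le4$, combine (10)–(12) with (15), and sum over $z$ and the dyadic values of $\rho$:

$$\mathbb P(M_k\ge m)\le\sum_\rho C(n/\rho)^2\exp\big[CK-cm/s(\ell)\big].$$

Take $m=a\,s(L)$ with $a=\lambda(n/L)^2$. When $\rho\ge2L$, we have $\ell\asymp L$, and the exponent is at most $C(n/L)^2-ca$. When $\rho<2L$, we have $K=4$, and by (2) the exponent is at most $C-ca(L/\rho)^\varepsilon$. For large $\lambda$ the sum is therefore at most $Ce^{-ca}$, which proves (4).

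For $k\ge5$, let $\mathcal F$ consist of the sets $S$ with disjoint collars and with $2^{b_u}\le\max\{1,\delta k\}L(p)$ for all $u\in S$. All collars lie in $B(z,14\rho)$. Comparing areas shows that the size restriction removes at most $CK/k^2$ cells from the set in (10).

For $S\in\mathcal F$, we have $\mathbb P(E_k(S))\le q_k^{|S|}$ by (8). Also $E_k(S)\subset E_5(S)$, so with the five-arm weight $W$,

$$\mathbb P(E_k(S))\le W(S)^\theta q_k^{(1-\theta)|S|}.$$

Use (13) and (15) with $t=t_0q_k^{\theta-1}$, for which $\log(1+t)\ge ck^2$. For given $\rho$ and $z$, the resulting bound is

$$\exp\big[CK+Ck^2-ckm\big].$$

There are at most $Cn^2$ pairs $(\rho,z)$, so (5) holds for $m\ge C_2k$ with $C_2$ a large constant. If $k\le m<C_2k$, apply this result to $k'=\lfloor k/C_2\rfloor$. If $k'<5$, then $km$ is bounded and (5) is trivial.

Finally, take $m=\max\{k,\lceil Cg^2/k\rceil\}$ in (5) and sum over $k\le|\Lambda_n|$. For $C$ large, the sum tends to zero. Since $M_k$ is either $0$ or at least $k$, both upper statements in (6) follow.

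**We turn to the lower bounds**, beginning with (6). A *mesh of order $a$* consists of $a$ disjoint paths called rows and $a$ disjoint paths called columns, such that every row meets every column. In a graph containing such a mesh,

$$M_k\ge a\lfloor a/k\rfloor\qquad\text{for all }k\le a.\tag{16}$$

Indeed, each column contains $\lfloor a/k\rfloor$ disjoint subpaths that each meet $k$ different rows. Let $X$ contain one vertex from each subpath. Delete a set $T$ of fewer than $k$ vertices. The intact rows and columns all lie in one component. Every intact subpath meets an intact row, so at most $|T|$ points of $X$ are missing from that component. Thus $T$ cannot separate two subsets of $X$ that are both larger than $T$. By Menger's theorem, $X$ is $k$-connected.

It remains to find a mesh of order $cg$. A square of side $a=\lfloor\frac12\sqrt{\log n}\rfloor$ is entirely black with probability at least $n^{-1/4}$. With probability tending to one, $\Lambda_n$ contains such a square. This suffices when $n/L\le\sqrt{\log n}$.

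Otherwise we use a standard block argument (compare [17]). Take $r=\kappa L(p)$, and consider the boxes $B(x,r)$ with $x\in2r\mathbb Z^2$. Call a box *good* if $A(x;r+1,2r)$ contains four disjoint black circuits around it. Goodness has finite range of dependence, and its probability is as close to one as we wish once the constant $\kappa$ is large.

By a Peierls count, the following holds with probability $1-Ce^{-cn/r}$: every self-avoiding chain of $\lfloor n/r\rfloor$ touching boxes that starts at the bottom of $\Lambda_n$ has at least half of its boxes good. Any lattice path from bottom to top visits such a chain, and has a black site in the annulus of each good box. A site lies in at most four of these annuli, so the path has at least $cn/r$ black sites.

By planar duality and Menger's theorem, $G_n$ then has $cn/r$ disjoint horizontal crossings. The same holds vertically. These crossings form the required mesh, and (b) is proved.

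For the lower bound in (3), let $k\le4$. If $n\ge20\kappa L(p)$, use the above boxes that lie in $\Lambda_{n/2}$. Otherwise take $r=\lfloor n/20\rfloor$ and use only the central box. In both cases $r\asymp L$.

Call a box *linked* if it is joined to the central one by a chain of good boxes sharing sides, both ends included. Each box is linked with probability at least $c$. In the second case this is RSW. In the first it is the Peierls argument, since a separating set of $j$ touching bad boxes must pass within $O(j)$ boxes of one of the two ends.

Call a site $x$ *armed* if $B(x,2k)$ is black and $A(x;k,4r+2)$ has $k$ disjoint black crossings. Let $V$ count the armed sites in linked boxes. By FKG and (1),

$$\mathbb EV\ge cn^2\pi_k(L).$$

These sites are pairwise inseparable. To check this, take two of them and delete fewer than $k$ other sites. Around each of the two, one of the four axis-parallel rays survives, as does one of the layers at distances $k,\dots,2k-1$ and one of the crossings. So each is still joined to a surviving circuit of its box. Any two circuits of side-adjacent good boxes intersect, so the two sites remain connected in $G_n$.

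Thus $V\le\max\{k,M_k^{\rm bl}\}$, and (4) gives $\mathbb EV^2\le C(\mathbb EV)^2$. By the Paley–Zygmund inequality, $M_k^{\rm bl}\ge cn^2\pi_k(L)$ with probability at least $c$, for large $n$. Applying this in $j^2$ disjoint sub-boxes raises the probability to $1-(1-c)^{j^2}$, at the price of a factor of order $j^{-2}$ in the size. This proves (a).

**Part (c) is shorter.** Two balls at distance $d$ can be joined by $k$ disjoint paths only if two disjoint annuli of radius $\lfloor d/2\rfloor$ are each crossed $k$ times. Hence

$$\mathbb P(D_k\ge D)\le Cn^2\sum_{d\ge D}d\,\pi_k(d)^2=n^2D^{2-2\tilde x_k+o(1)}.$$

Conversely, let $U$ count the sites $x\in\Lambda_D$ for which $A(x;k,10D)$ is crossed $k$ times. Then $\mathbb EU\asymp D^2\pi_k(D)$. For two sites at distance $d$, use annuli of radius $d/2$ around each, together with $A(x;2d,10D)$. By (1), both sites count with probability at most $C\pi_k(d)\pi_k(D)$. Since $\tilde x_k>2$, summing gives $\mathbb EU^2\le C\,\mathbb EU$. So $\mathbb P(U>0)\ge cD^2\pi_k(D)$.

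By FKG and RSW, with probability at least $cD^4\pi_k(D)^2$ there is such a site in $\Lambda_D$, another in $\Lambda_D+(3D,0)$, and $k$ disjoint black circuits in $A(0;5D,6D)$. Menger's theorem then joins the two balls by $k$ disjoint paths inside $\Lambda_{14D}$. There are $c(n/D)^2$ independent trials in $\Lambda_n$. The upper and lower estimates meet at $D=n^{1/(\tilde x_k-1)}$, which proves (7).

Table I collects the resulting laws. At the threshold, (3) gives $M_k^{\rm bl}=n^{d_k+o(1)}$ for $k\le4$. In particular the largest triconnected component has dimension exactly $2-\tilde x_3$, as the simulations of [11] suggest.

For fixed $p>1/2$ and large $n$, the density $M_k/n^2$ is of order $\pi_k(L(p))$ for $k\le4$, and of order $1/(kL(p)^2)$ for $k\ge5$. As $p\downarrow1/2$ it vanishes with exponent

$$\beta_k=\tfrac43\min\{\tilde x_k,2\}.\tag{17}$$

**Table I.** Size of the largest $k$-connected set at $p=1/2$, and its density exponent. Powers of $n$ hold up to $n^{o(1)}$. The values of $\tilde x_k$ are from [5–8].

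| $k$ | 1 | 2 | 3 | 4 | $5\le k\le c\sqrt{\log n}$ |
|---|---|---|---|---|---|
| $\tilde x_k$ | $5/48$ | $0.35666\ldots$ | $0.76928\ldots$ | $\approx1.35$ | $>2$ |
| $M_k$ | $n^{91/48}$ | $n^{1.6433\ldots}$ | $n^{1.2307\ldots}$ | $n^{\approx0.65}$ | $\asymp(\log n)/k$ |
| $\beta_k$ | $5/36$ | $0.4755\ldots$ | $1.0257\ldots$ | $\approx1.8$ | $8/3$ |

The theorem also gives the distribution of block sizes. On the infinite lattice at $p=1/2$, for $k\le4$,

$$\mathbb P(0\text{ lies in a }k\text{-block of size at least }m)=m^{1-2/d_k+o(1)}.\tag{18}$$

This is the cumulative form of the Fisher relation $\tau_k=1+2/d_k$, observed for $k=3$ in [11].

For the upper bound, choose $r$ with $s(r)\asymp m/\log^2m$. A block containing $0$ leaves $\Lambda_r$ with probability at most $\pi_k(r)$. It stays inside and has $m$ sites with probability at most $Ce^{-c\log^2m}$, by (4). For the lower bound, choose $n$ with $s(n)$ a large multiple of $m$. By (3), on average at least $m/2$ sites of $\Lambda_n$ lie in such blocks. Translation invariance then gives a probability of at least $cm/n^2$.

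We can also say how far Tutte's decomposition can be continued. Every finite graph has a tree-decomposition along separators of fewer than $k$ vertices in which each part is $k$-connected or has fewer than $k$ vertices [3, Theorem 2.3]. In any decomposition along such separators, each $k$-block stays within one part. At the threshold, separators of at most three sites therefore always leave a part of size at least $n^{d_4-o(1)}$. Allowing four sites brings every part down to $O(\log n)$.

With no restriction on the separators, the relevant quantity is the treewidth. A $(k+1)$-connected set of size at least $3k$ forces treewidth at least $k$, and treewidth at least $4k$ forces such a set [4, Proposition 3]. So (6) yields, with probability tending to one,

$$\operatorname{tw}(G_n)\asymp\sqrt{\log n}+n/L(p).\tag{19}$$

Bounds of order $\log n$ below the threshold, and of order $n$ above it, were known for a related width in quantum computation [18]. Equation (19) covers the threshold itself and the whole crossover above it. Up to a constant factor, the critical graph is no wider than its largest fully black square.

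We have not determined the constants in (6), and our proof is for the triangular lattice. For bond percolation on the square lattice one would need the analogues of (1) and (2), in particular the strict five-arm inequality. For the random-cluster model, one would also need substitutes for independence and for the BK inequality.

---

[1] S. Smirnov, C. R. Acad. Sci. Paris I **333**, 239 (2001).

[2] J. L. Jacobsen and P. Zinn-Justin, Phys. Rev. E **66**, 055102 (2002).

[3] J. Carmesin, R. Diestel, M. Hamann and F. Hundertmark, SIAM J. Discrete Math. **28**, 1876 (2014).

[4] R. Diestel, T. R. Jensen, K. Yu. Gorbunov and C. Thomassen, J. Combin. Theory B **75**, 61 (1999).

[5] V. Beffara and P. Nolin, Ann. Probab. **39**, 1286 (2011).

[6] G. F. Lawler, O. Schramm and W. Werner, Electron. J. Probab. **7**, no. 2 (2002).

[7] P. Nolin, W. Qian, X. Sun and Z. Zhuang, arXiv:2309.05050.

[8] G. Cai, arXiv:2611.05101.

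[9] C. Borgs, J. T. Chayes, H. Kesten and J. Spencer, Random Struct. Alg. **15**, 368 (1999); Commun. Math. Phys. **224**, 153 (2001).

[10] G. Paul and H. E. Stanley, Phys. Rev. E **65**, 056126 (2002).

[11] Q. Wang, Y. Deng and M. Li, arXiv:2611.13783.

[12] S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001).

[13] P. Nolin, Electron. J. Probab. **13**, 1562 (2008); see also the summary in Sec. 2.2 of J. van den Berg and P. Nolin, arXiv:1810.08181.

[14] M. Aizenman, Nucl. Phys. B **485**, 551 (1997).

[15] A. Grigor'yan, Yu. Netrusov and S.-T. Yau, Surveys in Differential Geometry **9**, 147 (2004), Theorem 1.1; N. Korevaar, J. Differential Geom. **37**, 73 (1993).

[16] D. Kiss, Electron. Commun. Probab. **19**, no. 32 (2014).

[17] J. T. Chayes, L. Chayes and R. Durrett, J. Stat. Phys. **45**, 933 (1986).

[18] K. Kieling and J. Eisert, arXiv:0712.1836.
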